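# Arithmetic Bogomolov–Gieseker inequalities for Higgs bundles and for nef bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an arithmetic variety of dimension $d\ge2$, $\bar H$ an arithmetically ample line bundle on $X$, and $\bar E$ a Hermitian vector bundle of rank $r$. We give two optimal lower bounds for the second arithmetic Chern class, neither of which requires $E$ to be semistable. If $E$ carries a semistable Higgs field of norm at most one, twisted by a nef line bundle $\bar M$, then
$$\Big\{\hat c_2(\bar E)-\frac{r-1}{2r}\hat c_1(\bar E)^2\Big\}\cdot\bar H^{d-2}\ \ge\ -\frac{r(r^2-1)}{24}\,\bar M^2\cdot\bar H^{d-2}.$$
If $\bar E$ is nef, then
$$\hat c_2(\bar E)\cdot\bar H^{d-2}\ \ge\ -\frac{r-1}{2}\Big(\frac12+\dots+\frac1r\Big)\big(c_1(E_\infty)\cdot H_\infty^{d-2}\big).$$

**Table of Contents**

Introduction

1. Hermitian sheaves on an arithmetic surface
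2. Change of polarization
3. Higgs sheaves on an arithmetic surface
4. Nef bundles on an arithmetic surface
5. Restriction theorem
6. Proof of Main Theorem

References

## Introduction

Let $X$ be an arithmetic variety of dimension $d\ge 2$, that is, an integral scheme, projective and flat over $\mathbb Z$, with smooth generic fiber. We write $X_\infty=X\otimes_{\mathbb Z}\mathbb C$, and we denote a Hermitian line bundle and its first Chern class by the same letter. For a Hermitian vector bundle $\bar E$ of rank $r$, put
$$\hat\Delta(\bar E)=\hat c_2(\bar E)-\frac{r-1}{2r}\hat c_1(\bar E)^2 .$$
Moriwaki [Mo1], [Mo2] showed that $\hat\Delta(\bar E)\cdot\bar H^{d-2}\ge0$ when $\bar H$ is arithmetically ample and $E_\infty$ is $H_\infty$-semistable.

In complex geometry, two inequalities for $c_2$ apply to bundles that need not be semistable. One is Simpson's inequality for semistable Higgs bundles [Si]. The other is the non-negativity of $c_2$ for nef bundles, due to Kleiman [Kl] and Bloch–Gieseker [BG]. Both fail over $\mathbb Z$ as they stand, and we determine the exact corrections.

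A Hermitian line bundle is *nef* if it is nef on every closed fiber, its Chern form is semipositive, and its degree on every horizontal curve is non-negative. We call $\bar E$ *nef* if the tautological quotient line bundle on $\mathbb P(E)$, with the quotient metric, is nef.

Let $\bar M$ be a nef line bundle. An *$\bar M$-Higgs bundle* is a Hermitian bundle $\bar E$ with finitely many homomorphisms $\theta_j:E\to E\otimes M$, each of operator norm at most $1$ at every point of $X(\mathbb C)$. The $\theta_j$ need not commute. A subsheaf $F$ is *invariant* if $\theta_j(F)\subset F\otimes M$ for all $j$. Semistability of $(E_\infty,\theta)$ means slope semistability tested on invariant subsheaves. We set
$$c(r)=\frac{r(r^2-1)}{24},\qquad \tau_r=\frac12\sum_{j=2}^r\frac1j .$$

**Main Theorem.** *Let $X$ be an arithmetic variety of dimension $d\ge2$ and $\bar E$ a Hermitian vector bundle of rank $r$ on $X$.*

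1. *Let $\bar H$ be arithmetically ample, and let $(\bar E,\theta)$ be an $\bar M$-Higgs bundle which is $H_\infty$-semistable on every component of $X_\infty$. Then*
$$\hat\Delta(\bar E)\cdot\bar H^{d-2}\ \ge\ -c(r)\,\bar M^2\cdot\bar H^{d-2}.$$
2. *If $\bar E$ and the line bundles $\bar H_1,\dots,\bar H_{d-2}$ are nef, then*
$$\hat c_2(\bar E)\cdot\bar H_1\cdots\bar H_{d-2}\ \ge\ -(r-1)\tau_r\,\big(c_1(E_\infty)\cdot H_{1,\infty}\cdots H_{d-2,\infty}\big).$$
3. *For every $r\ge2$, the constants $c(r)$ and $(r-1)\tau_r$ are the smallest possible.*

For $\theta=0$ and trivial $\bar M$, assertion (1) is the inequality of [Mo2].

An ordinary Higgs field $E\to E\otimes\Omega^1_X$ is covered as follows. Choose a nef $\bar M$ and a homomorphism $\Omega_X^1\to M^{\oplus k}$ which is injective on the generic fiber. Then scale down the metric of $M$ until the $k$ components of the Higgs field have norm at most one.

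The theorem concerns classes of degree two only. It falls short of the central positivity problems of the subject: it gives nothing toward the Hodge index conjecture of Gillet–Soulé [GS] in codimension at least two, or toward the positivity of $\hat c_k$ for nef bundles when $k\ge3$.

We now describe the proof. The use of a Harder–Narasimhan filtration together with the Hodge index theorem is due to Miyaoka [Mi] and Langer [La1], [La2] in the geometric case.

On an arithmetic surface there are two kinds of slope. The hypothesis of (1) concerns degrees on the generic fiber. These are slopes for a class $\Phi$ with $\Phi^2=0$, so they give no upper bound for self-intersection numbers. The bound on the norm of $\theta$ controls slopes for an arithmetically ample class. We therefore move the polarization from one class to the other and split the bundle at each wall. The closest earlier work is Moriwaki's unstability theorem [Mo3], which contains our Corollary 2.2.

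In higher dimension, the archimedean integral arising from a hypersurface section has no definite sign for our bundles. In place of the heat flow used in [Mo2], we make this integral tend to zero with the sections of Qu–Yin [QY], following Zhang [Zh2].

In §1 and §2 we set up slopes and the change of polarization. In §3 and §4 we treat surfaces and prove optimality. In §5 we prove a restriction theorem, and in §6 we carry out the induction on dimension.

## 1. Hermitian sheaves on an arithmetic surface

In §1–§4, $S$ is a regular arithmetic surface with field of constants $K$.

A *Hermitian sheaf* is a torsion free coherent sheaf with a smooth, conjugation invariant metric on $S(\mathbb C)$. Saturated subsheaves and their subquotients carry the induced metrics, so that $\hat c_1$ is additive. We identify classes of codimension two with their arithmetic degrees, and we put
$$x(\bar E)=\hat c_1(\bar E)/\operatorname{rk}E .$$

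Let $\bar{\mathcal O}(t)$ be the trivial line bundle with $\|1\|=e^{-t}$, and let $\Phi$ be the class of $\bar{\mathcal O}(1)$. Then $\Phi^2=0$, and $\Phi\cdot x$ is the total degree of $x$ on $S_\infty$.

Fix an arithmetically ample $\mathbb Q$-line bundle $\bar N$ and put $\mu(\bar E)=x(\bar E)\cdot\bar N$. We call $\bar E$ *$\bar N$-semistable* if $\mu(\bar F)\le\mu(\bar E)$ for all non-zero saturated $F\subset E$. We use the following known results.

**(1.1)** (Faltings [Fa], Hriljac [Hr]) If $\Phi\cdot x=0$, then $x^2\le0$.

**(1.2)** ([Mo3, Lemma 3.1], applied repeatedly) Let $\bar E_1,\dots,\bar E_l$ be the graded pieces of a filtration of $E$ by saturated subsheaves, and put $r_i=\operatorname{rk}E_i$. Then
$$\hat\Delta(\bar E)\ \ge\ \sum_i\hat\Delta(\bar E_i)-\frac12\sum_i r_i\big(x(\bar E_i)-x(\bar E)\big)^2 .$$

**(1.3)** ([Mo1]) If $E_K$ is semistable, then $\hat\Delta(\bar E)\ge0$.

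Here semistability over $K$ implies semistability over $\overline K$. The statement passes from bundles to torsion free sheaves because $E^{\vee\vee}$ is locally free and $\hat\Delta(\bar E)=\hat\Delta(\bar E^{\vee\vee})+\log\#(E^{\vee\vee}/E)$.

**(1.4)** ([Mo5]) For every real $a$, only finitely many saturated $F\subset E$ satisfy $\hat c_1(\bar F)\cdot\bar N\ge a$. Moreover, $\bar E$ has a *Harder–Narasimhan filtration*: a filtration by saturated subsheaves whose graded pieces are $\bar N$-semistable with strictly decreasing slopes.

**(1.5)** ([Zh1], [Mo4, §2]) On any arithmetic variety, a top intersection number of nef line bundles is non-negative. This remains true if one factor is replaced by a line bundle having a non-zero section of sup norm at most $1$.

**Lemma 1.6.** *Let $P$ be a class with $P^2>0$. Then $x^2\le(x\cdot P)^2/P^2$ for all $x$.*

*Proof.* After subtracting a multiple of $P$ from $x$, we may assume that $x\cdot P=0$. By (1.1), $\Phi\cdot P\ne0$. Choose $a$ with $\Phi\cdot(x-aP)=0$. Then (1.1) gives $x^2+a^2P^2=(x-aP)^2\le0$. ∎

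**Lemma 1.7.** *Let $\bar A$ and $\bar B$ be $\bar N$-semistable. If there is a non-zero homomorphism $\varphi:A\to B\otimes M$ of operator norm at most $1$, then $\mu(\bar A)\le\mu(\bar B)+\bar M\cdot\bar N$.*

*Proof.* Let $Q=A/\operatorname{Ker}\varphi$, and let $I$ be the saturation of the image of $\varphi$. The induced map $\det Q\to\det I$ is non-zero and has norm at most $1$. By (1.5), $\mu(\bar Q)\le\mu(\bar I)$. Semistability gives $\mu(\bar A)\le\mu(\bar Q)$ and $\mu(\bar I)\le\mu(\bar B)+\bar M\cdot\bar N$. ∎

## 2. Change of polarization

We define $\bar M$-Higgs sheaves in the same way as $\bar M$-Higgs bundles. An invariant saturated subsheaf and the corresponding quotient are again $\bar M$-Higgs sheaves, since operator norms do not increase.

For $0\le s\le1$, put
$$P_s=(1-s)\bar N+s\Phi .$$
Then $P_s^2>0$ for $s<1$. We call $(\bar E,\theta)$ *$s$-semistable* if
$$\big(x(\bar F)-x(\bar E)\big)\cdot P_s\le0$$
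for all non-zero invariant saturated subsheaves $F$. Thus $1$-semistability is semistability on the generic fiber.

**Proposition 2.1.** *Let $s,s'\in[0,1]$, and let $(\bar E,\theta)$ be $s$-semistable. Then $E$ has a filtration by invariant saturated subsheaves whose graded pieces $\bar E_i$ are $s'$-semistable and satisfy*
$$\hat\Delta(\bar E)\ge\sum_i\hat\Delta(\bar E_i).$$

*Proof.* We use induction on the rank. Let $I$ be the set of $t\in[0,1]$ for which $(\bar E,\theta)$ is $t$-semistable. It is defined by affine inequalities and contains $s$, so it is a non-empty closed interval. If $s'\in I$, the trivial filtration works. Otherwise, let $s_0$ be the point of $I$ nearest to $s'$.

**Claim 2.1.1.** *There is an invariant saturated subsheaf $F$ with $0\ne F\ne E$ and $(x(\bar F)-x(\bar E))\cdot P_{s_0}=0$.*

Choose $s_n$ strictly between $s_0$ and $s'$ with $s_n\to s_0$. Since $s_n\notin I$, there is a non-zero proper invariant saturated subsheaf $F_n$ such that $y_n=x(\bar F_n)-x(\bar E)$ satisfies
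$$(1-s_n)\,y_n\cdot\bar N+s_n\,y_n\cdot\Phi>0 .\tag{2.1.2}$$

We check that $y_n\cdot\bar N$ is bounded below.

- Suppose $s_0<1$. Degrees of subbundles of $E_K$ are bounded above, so $y_n\cdot\Phi$ is bounded above. Now use (2.1.2).
- Suppose $s_0=1$. Then $y_n\cdot\Phi\le0$, and (2.1.2) gives $y_n\cdot\bar N>0$.

By (1.4), we may pass to a subsequence on which $F_n=F$ is constant. Taking the limit in (2.1.2) gives $(x(\bar F)-x(\bar E))\cdot P_{s_0}\ge0$. The opposite inequality holds because $s_0\in I$. This proves the claim.

The sheaves $\bar F$ and $\overline{E/F}$ have the same $P_{s_0}$-slope as $\bar E$, so both are $s_0$-semistable. The classes $x(\bar F)-x(\bar E)$ and $x(\overline{E/F})-x(\bar E)$ are orthogonal to $P_{s_0}$. Their squares are therefore non-positive, by Lemma 1.6 if $s_0<1$ and by (1.1) if $s_0=1$. Hence (1.2) gives
$$\hat\Delta(\bar E)\ge\hat\Delta(\bar F)+\hat\Delta(\overline{E/F}).$$
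We conclude by applying the induction hypothesis to $F$ and $E/F$. ∎

**Corollary 2.2.** *If $\bar E$ is $\bar N$-semistable, then $\hat\Delta(\bar E)\ge0$.*

*Proof.* Apply Proposition 2.1 with $\theta=0$, $s=0$ and $s'=1$, and then use (1.3). ∎

**Corollary 2.3.** *Let $r_i$ and $\mu_i$ be the ranks and slopes of the graded pieces of the Harder–Narasimhan filtration of $\bar E$, and put $\mu=\mu(\bar E)$. Then*
$$2\hat\Delta(\bar E)\ \ge\ -\frac{1}{\bar N^2}\sum_i r_i(\mu_i-\mu)^2,\tag{2.3.1}$$
$$\hat c_1(\bar E)^2-2\hat c_2(\bar E)\ \le\ \frac{1}{\bar N^2}\sum_i r_i\mu_i^2 .\tag{2.3.2}$$

*Proof.* Write $x=x(\bar E)$, and let $x_i$ be the corresponding classes of the graded pieces. By (1.2) and Corollary 2.2,
$$2\hat\Delta(\bar E)\ge-\sum_i r_i(x_i-x)^2 .$$
Lemma 1.6 now gives (2.3.1). Since $\sum_i r_ix_i=rx$, we also have
$$\hat c_1(\bar E)^2-2\hat c_2(\bar E)=rx^2-2\hat\Delta(\bar E)\le\sum_i r_ix_i^2 .$$
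Lemma 1.6 gives (2.3.2). ∎

## 3. Higgs sheaves on an arithmetic surface

**Lemma 3.1.** *Let $a_1\ge\dots\ge a_r$ be real numbers with mean $a$. If $a_i-a_{i+1}\le m$ for all $i$, then $\sum_i(a_i-a)^2\le2c(r)m^2$.*

*Proof.* We have
$$\sum_i(a_i-a)^2=\frac1r\sum_{i<j}(a_i-a_j)^2\le\frac{m^2}{r}\sum_{i<j}(j-i)^2=\frac{r(r^2-1)}{12}\,m^2 .\qquad∎$$

**Theorem 3.2.** *Let $(\bar E,\theta)$ be an $\bar M$-Higgs sheaf of rank $r$ on $S$ which is semistable on the generic fiber. Then $\hat\Delta(\bar E)\ge-c(r)\bar M^2$.*

*Proof.* Let $\bar A$ be arithmetically ample, and take $\bar N=\bar M+\epsilon\bar A$ for a rational $\epsilon>0$. By (1.5), the number $m=\bar M\cdot\bar N$ satisfies $0\le m\le\bar N^2$. It suffices to prove
$$\hat\Delta(\bar E)\ge-c(r)\bar N^2,\tag{3.2.1}$$
since we can then let $\epsilon\to0$.

We have $\sum c(r_i)\le c(r)$ whenever $\sum r_i=r$. So by Proposition 2.1, with $s=1$ and $s'=0$, it is enough to prove (3.2.1) for a $0$-semistable Higgs sheaf.

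Let $0=F_0\subset F_1\subset\dots\subset F_l=E$ be the Harder–Narasimhan filtration of the underlying Hermitian sheaf. Denote its graded pieces by $\bar E_i$ and their slopes by $\mu_i$.

Fix $j$ with $0<j<l$. Since $\mu(\bar F_j)>\mu(\bar E)$, the subsheaf $F_j$ is not invariant. Hence some component of $\theta$ induces a non-zero map
$$\varphi:F_j\to(E/F_j)\otimes M .$$
Let $a\le j$ be minimal with $\varphi(F_a)\ne0$, and let $b>j$ be minimal with $\varphi(F_a)\subset(F_b/F_j)\otimes M$. Then $\varphi$ induces a non-zero map $E_a\to E_b\otimes M$ of norm at most $1$. By Lemma 1.7,
$$\mu_j\le\mu_a\le\mu_b+m\le\mu_{j+1}+m .$$

Apply Lemma 3.1 to the slopes $\mu_i$, each repeated $\operatorname{rk}E_i$ times. Together with (2.3.1), this gives
$$\hat\Delta(\bar E)\ge-c(r)\,m^2/\bar N^2\ge-c(r)\bar N^2 .\qquad∎$$

**Example 3.3.** Let $\bar M$ be nef with $\bar M^2>0$, so that $\deg M_K>0$ by (1.1). Let $\bar E=\bigoplus_{i=0}^{r-1}\bar M^{\otimes i}$ be the orthogonal sum. Define $\theta$ to be zero on the summand $i=0$, and to be the isometry $M^{\otimes i}\to M^{\otimes(i-1)}\otimes M$ on the other summands.

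On the generic fiber, $\theta$ is a single nilpotent Jordan block. Its invariant subbundles are therefore the sums $\bigoplus_{i<k}M^{\otimes i}$, and $(E,\theta)$ is stable. Moreover,
$$\hat\Delta(\bar E)=-\frac12\sum_{i=0}^{r-1}\Big(i-\frac{r-1}{2}\Big)^2\bar M^2=-c(r)\bar M^2 .$$
So $c(r)$ is optimal.

## 4. Nef bundles on an arithmetic surface

Let $\bar Q$ be a Hermitian bundle of rank $s$ on an arithmetic variety, and let $\xi$ be the class of the tautological line bundle on $\pi:\mathbb P(Q)\to X$. We use the standard formula
$$\pi_*(\xi^s)=\hat c_1(\bar Q)+s\tau_s\Phi\tag{4.1}$$
(see [BGS, §4.1] and [Mou]). The constant
$$s\tau_s=\frac12\sum_{k=1}^{s-1}\sum_{j=1}^k\frac1j$$
is the height of $\mathbb P^{s-1}_{\mathbb Z}$ for the Fubini–Study metric.

**Lemma 4.2.** *Let $\bar E$ be a nef bundle of rank $r$ on $S$, and put $\bar E'=\bar E\otimes\bar{\mathcal O}(\tau_r)$.*

1. *The line bundle $\det\bar E'$ is nef.*
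2. *For every arithmetically ample $\bar N$, all non-zero torsion free quotients of $\bar E'$ have non-negative slope.*

*Proof.* (1) The Chern form of $\det\bar E$ is the fiber integral of the $r$-th power of a semipositive form, so it is semipositive. For a vertical curve $C$, we have $\deg E|_C=\xi^r\cdot\mathbb P(E|_C)\ge0$. For a horizontal curve $C$, (4.1) and (1.5) give
$$\widehat{\deg}\,\bar E'|_C=\xi^r\cdot\mathbb P(E|_C)\ge0 .$$

(2) Let $Q$ be a torsion free quotient of $E$ of rank $s$. By blowing up closed points, we obtain $\nu:S'\to S$ such that $Q_1=\nu^*Q/\text{torsion}$ is locally free. Then $\nu_*\hat c_1(\bar Q_1)=\hat c_1(\bar Q)$. The bundle $\bar Q_1$ is nef, being a quotient of $\nu^*\bar E$. By (1.5) on $\mathbb P(Q_1)$ and by (4.1),
$$0\le\xi^s\cdot\pi^*\nu^*\bar N=\big(\hat c_1(\bar Q)+s\tau_s\Phi\big)\cdot\bar N .$$
Since $\tau_s\le\tau_r$ and $\Phi\cdot\bar N>0$, the slope of $\bar Q\otimes\bar{\mathcal O}(\tau_r)$ is non-negative. ∎

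**Theorem 4.3.** *If $\bar E$ is a nef bundle of rank $r$ on $S$, then $\hat c_2(\bar E)\ge-(r-1)\tau_r\deg E_\infty$.*

*Proof.* Let $\bar E'$ be as in Lemma 4.2. Since $\Phi^2=0$,
$$\hat c_2(\bar E')=\hat c_2(\bar E)+(r-1)\tau_r\,\Phi\cdot\hat c_1(\bar E).\tag{4.3.1}$$
So we must show that $\hat c_2(\bar E')\ge0$.

Put $\bar D=\det\bar E'$ and $\bar N=\bar D+\epsilon\bar A$, where $\bar A$ is arithmetically ample and $\epsilon>0$ is rational. By Lemma 4.2 (1), $\bar N$ is arithmetically ample and $0\le\bar D\cdot\bar N\le\bar N^2$.

The last graded piece of the Harder–Narasimhan filtration of $\bar E'$ is a quotient of $\bar E'$. By Lemma 4.2 (2), all the slopes $\mu_i$ are therefore non-negative. Hence
$$\sum_i r_i\mu_i^2\le\Big(\sum_i r_i\mu_i\Big)^2=(\bar D\cdot\bar N)^2\le(\bar N^2)^2 .$$
Now (2.3.2) gives $\bar D^2-2\hat c_2(\bar E')\le\bar N^2$. Letting $\epsilon\to0$ proves the theorem. ∎

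**Example 4.4.** Gaudron and Rémond [GR] proved that the Hermite constant of $\overline{\mathbb Q}$ in rank $r$ equals $e^{\tau_r}$. We dualize and rescale their lower bound. For every $\epsilon>0$, it gives a number field $K$ and a Hermitian $O_K$-lattice $\bar V$ of rank $r$ with the following properties.

- Every quotient line of $\bar V$, over every finite extension of $K$, has non-negative degree.
- $\widehat{\deg}\,\bar V\le r[K:\mathbb Q](\epsilon-\tau_r)$.

On $S=\mathbb P^1_{O_K}$, let $\bar L$ be $\mathcal O_{\mathbb P^1}(1)$ with the $k$-th root of the pull-back of the Fubini–Study metric under $z\mapsto z^k$. Then $\bar L$ is nef and $\bar L^2=[K:\mathbb Q]/(2k)$. The bundle $\bar E=\bar L\otimes\bar V$ is nef, and
$$\frac{\hat c_2(\bar E)}{\deg E_\infty}=\frac{\binom r2\bar L^2+(r-1)\widehat{\deg}\,\bar V}{r[K:\mathbb Q]}\le(r-1)\Big(\frac1{4k}+\epsilon-\tau_r\Big).$$
So $(r-1)\tau_r$ is optimal.

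## 5. Restriction theorem

In this section, $Z$ is a smooth projective variety of dimension $n\ge2$ over an algebraically closed field of characteristic zero. Let $H$ be an ample line bundle and $M$ a nef line bundle on $Z$, and put $h=H^n$.

For a torsion free sheaf $G$ of rank $r$, put
$$\mu(G)=\frac{c_1(G)\cdot H^{n-1}}r,\qquad\Delta(G)=\Big(c_2(G)-\frac{r-1}{2r}c_1(G)^2\Big)\cdot H^{n-2}.$$
We also set $C_r=c(r)(M\cdot H^{n-1})^2/h$.

An *$M$-Higgs sheaf* is a torsion free sheaf $G$ with finitely many maps $G\to G\otimes M$. Sums, intersections and saturations of invariant subsheaves are invariant. So Harder–Narasimhan and Jordan–Hölder filtrations by invariant subsheaves exist as usual. Let $\mu^+(G)$ and $\mu^-(G)$ be the largest and smallest slopes in the invariant Harder–Narasimhan filtration.

**Lemma 5.1.** *For an $M$-Higgs sheaf $G$ of rank $r$,*
$$2\Delta(G)\ \ge\ -2C_r-\frac rh\big(\mu^+(G)-\mu(G)\big)\big(\mu(G)-\mu^-(G)\big).$$

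*Proof.* Consider any filtration of $G$ with torsion free pieces $G_i$ of ranks $r_i$. The Whitney formula and the Hodge index theorem give
$$2\Delta(G)\ \ge\ 2\sum_i\Delta(G_i)-\frac1h\sum_i r_i\big(\mu(G_i)-\mu(G)\big)^2 .\tag{5.1.1}$$

First suppose that $G$ is semistable as an $M$-Higgs sheaf. Take the ordinary Harder–Narasimhan filtration of the underlying sheaf. Its pieces satisfy $\Delta(G_i)\ge0$ by Bogomolov's inequality. None of its proper steps is invariant. As in the proof of Theorem 3.2, consecutive slopes therefore differ by at most $M\cdot H^{n-1}$. Lemma 3.1 and (5.1.1) give $\Delta(G)\ge-C_r$.

In general, apply (5.1.1) to the invariant Harder–Narasimhan filtration. By the first case, $\sum\Delta(G_i)\ge-\sum C_{r_i}\ge-C_r$. Expanding
$$\sum_i r_i\big(\mu^+(G)-\mu(G_i)\big)\big(\mu(G_i)-\mu^-(G)\big)\ge0$$
yields
$$\sum_i r_i\big(\mu(G_i)-\mu(G)\big)^2\le r\big(\mu^+(G)-\mu(G)\big)\big(\mu(G)-\mu^-(G)\big).\qquad∎$$

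The next proof uses the elementary modification argument of Bogomolov and Langer; compare [Mo2, §3] and [La2].

**Theorem 5.2.** *Let $E$ be a semistable $M$-Higgs sheaf on $Z$. For every sufficiently large $m$, there is a non-empty open set $U_m\subset|mH|$ of smooth connected divisors $Y$ such that $E|_Y$ is a semistable $M|_Y$-Higgs sheaf.*

*Proof.* Take a Jordan–Hölder filtration of $E$. For general $Y$, it restricts to a filtration of $E|_Y$ with torsion free pieces of equal slope [Mo2, Lemma 4.3.2]. So we may assume that $E$ is stable, $Y$ is smooth and connected, and $E|_Y$ is torsion free. Put $r=\operatorname{rk}E$.

Suppose that $E|_Y$ is not semistable. Then it has a torsion free quotient $T$ with invariant kernel, of rank $\rho$ with $0<\rho<r$, such that $\mu(T)<\mu(E|_Y)$. The sheaf $G=\operatorname{Ker}(E\to T)$ is invariant and contains $E(-Y)$. A computation of Chern classes gives
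$$\mu(G)=\mu(E)-\frac{\rho mh}{r},$$
$$\Delta(G)=\Delta(E)+\rho\big(\mu(T)-\mu(E|_Y)\big)-\frac{\rho(r-\rho)}{2r}m^2h .\tag{5.2.1}$$

Since $E$ is stable, an invariant subsheaf of $G$ of rank less than $r$ has slope at most $\mu(E)-1/r^2$. Hence
$$\mu^+(G)-\mu(G)\le\frac{\rho mh}r-\frac1{r^2}.$$
This also holds when $G$ is semistable, because the right side is positive.

Let $Q$ be a torsion free quotient of $G$ with invariant kernel. The image of $E(-Y)$ in $Q$ has full rank, and its slope is at least $\mu(E)-mh$. Hence
$$\mu(G)-\mu^-(G)\le\frac{(r-\rho)mh}r .$$

Lemma 5.1 now gives
$$2\Delta(G)\ge-2C_r-\frac{\rho(r-\rho)}{r}m^2h+\frac{(r-\rho)m}{r^2}.$$
Comparing this with (5.2.1), we get $m<2r^2(\Delta(E)+C_r)$. This is impossible for large $m$. ∎

## 6. Proof of Main Theorem

We need the following consequence of [QY, Theorem 4.10], which is proved in this form in [Zh2, §1.1].

**Lemma 6.1.** *Let $X$ be a normal arithmetic variety over $O_F$ with geometrically integral generic fiber, and let $\bar H$ be arithmetically ample. For each large $m$, let $U_m\subset|mH_F|$ be a non-empty open set. Then there are integers $m_k\to\infty$, finite extensions $F_k/F$, and sections $\phi_k$ of $H^{\otimes m_k}$ on $X\otimes_{O_F}O_{F_k}$ with the following properties.*

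1. *The divisor of $\phi_k$ has no vertical component, and its generic fiber belongs to $U_{m_k}$.*
2. *The functions $m_k^{-1}\log\|\phi_k^\sigma\|$ tend to $0$ in $L^1$, uniformly in the embeddings $\sigma:F_k\hookrightarrow\mathbb C$.*

Assertion (3) of Main Theorem follows from Examples 3.3 and 4.4. We prove (1) and (2) together. Put
$$z=\begin{cases}\hat\Delta(\bar E)+c(r)\bar M^2&\text{in case (1)},\\[2pt] \hat c_2\big(\bar E\otimes\bar{\mathcal O}(\tau_r)\big)&\text{in case (2)}.\end{cases}$$
In case (1), set $\bar H_i=\bar H$ for all $i$. Formula (4.3.1) holds in every dimension, so both assertions read
$$z\cdot\bar H_1\cdots\bar H_{d-2}\ge0 .\tag{6.2}$$

In case (2), we may add a small arithmetically ample class to each $\bar H_i$, clear denominators, and pass to the limit afterwards. So in both cases we may assume that all $\bar H_i$ are arithmetically ample.

Normalization changes neither the hypotheses nor the intersection numbers. We may therefore assume that $X$ is normal. Let $F$ be its field of constants. We argue by induction on $d$.

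If $d=2$, pull everything back to a desingularization of $X$. Then (6.2) is Theorem 3.2 or Theorem 4.3.

Let $d\ge3$. In case (2), let $U_m\subset|mH_1|$ be the open set of smooth, geometrically connected divisors. In case (1), apply Theorem 5.2 to $X_{\overline F}$, and let $U_m$ be the intersection of the finitely many Galois conjugates of the resulting open set.

Apply Lemma 6.1 to $\bar H_1$ and these $U_m$. Put $X_k=X\otimes_{O_F}O_{F_k}$. The cycle of zeros of $\phi_k$ is an arithmetic variety $Y_k$ of dimension $d-1$, with multiplicity one.

Nefness, arithmetic ampleness and the bound on the norm of $\theta$ all pass to $Y_k$. In case (1), semistability passes to $Y_k$ by the choice of $U_m$. The induction hypothesis therefore gives
$$\big(z\cdot\bar H_2\cdots\bar H_{d-2}\big)\big|_{Y_k}\ge0 .$$

Let $\omega(z)$ be the Chern form of $z$. Put
$$\eta=\omega(z)\wedge c_1(\bar H_2)\wedge\dots\wedge c_1(\bar H_{d-2}).$$
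This is a smooth form of top degree on $X(\mathbb C)$, independent of $k$. Computing the intersection with $\bar H_1$ by means of $\phi_k$, we obtain
$$m_k[F_k:F]\,\big(z\cdot\bar H_1\cdots\bar H_{d-2}\big)=\big(z\cdot\bar H_2\cdots\bar H_{d-2}\big)\big|_{Y_k}-\int_{X_k(\mathbb C)}\log\|\phi_k\|\,\eta .$$
It follows that
$$z\cdot\bar H_1\cdots\bar H_{d-2}\ \ge\ -\frac1{[F_k:F]}\sum_{\sigma:F_k\hookrightarrow\mathbb C}\int_{X_\sigma(\mathbb C)}\frac{\log\|\phi_k^\sigma\|}{m_k}\,\eta .$$

The sum has $[F_k:F][F:\mathbb Q]$ terms, and they tend to zero uniformly by Lemma 6.1 (2). Letting $k\to\infty$ proves (6.2). ∎
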